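\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\brho}{\bar\rho}
\DeclareMathOperator{\aO}{O}
\DeclareMathOperator{\ao}{o}
\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The Markov and Lagrange spectra near $3$]{A short proof of the dimension formula for the Markov and Lagrange spectra near $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The parts of the Lagrange and Markov spectra lying below $t$ have a common Hausdorff dimension $d(t)$. Erazo, Guti\'errez-Romo, Moreira and Roma\~na proved that $d(3+e^{-r})=2W(e^{c_0}r)/r+\aO(r^{-2}\log r)$ as $r\to\infty$, where $W$ is the Lambert function and $c_0=-\log\log((3+\sqrt5)/2)$.

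We give a short proof of this formula, with the same error term. The renormalization algorithm and the enumeration of long words in the original proof are replaced by a pair of inequalities that compare the two sides of a palindrome.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Lagrange and Markov spectra}

The Lagrange spectrum $\calL$ records how well irrational numbers can be approximated by rationals, and the Markov spectrum $\calM$ records the minima of indefinite binary quadratic forms. We work with Perron's description of these sets \cite{CF}. For $\omega\in(\NN^*)^\ZZ$, put
\[
\lambda_n(\omega)=\omega_n+[0;\omega_{n+1},\omega_{n+2},\dots]+[0;\omega_{n-1},\omega_{n-2},\dots].
\]
Then $\calL$ is the set of finite values of $\limsup_{n\to\infty}\lambda_n(\omega)$, and $\calM$ is the set of finite values of $\sup_{n\in\ZZ}\lambda_n(\omega)$.

\subsection{Structure of the spectra}

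By Markov's theorem, below $3$ both spectra consist of the same increasing sequence, whose limit is $3$; see \cite{Bo,CF}. To describe their size above $3$, let
\[
\Sigma(t)=\Bigl\{\omega \ \Big|\ \sup_{n\in\ZZ}\lambda_n(\omega)\le t\Bigr\},\qquad
K_t=\{[0;\omega_1,\omega_2,\dots]\mid\omega\in\Sigma(t)\}.
\]
Moreira \cite[Theorem 1 and Lemma 2]{Mo} proved that
\begin{equation}\label{eq:moreira}
\dimH(\calL\cap(-\infty,t))=\dimH(\calM\cap(-\infty,t))=\min\{1,2\dimH K_t\}.
\end{equation}
He also showed that this common value $d(t)$ is continuous in $t$, and positive exactly when $t>3$.

\subsection{The Hausdorff dimension near 3}

Let $W$ be the Lambert function, so $W(x)e^{W(x)}=x$ for $x>0$. Put $\varphi=(1+\sqrt5)/2$, $c_1=\log\varphi^2=0.9624\ldots$ and $c_0=-\log c_1$. Our purpose is to give a simpler proof of the main theorem of Erazo, Guti\'errez-Romo, Moreira and Roma\~na \cite[Theorem 1.2]{EGMR}.

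\begin{theorem}\label{thm:main}
As $\varepsilon\to0^+$,
\[
d(3+\varepsilon)=2\cdot\frac{W(e^{c_0}|\log\varepsilon|)}{|\log\varepsilon|}
+\aO\left(\frac{\log|\log\varepsilon|}{|\log\varepsilon|^2}\right).
\]
\end{theorem}

The number $h(r)=W(e^{c_0}r)/r$ is the positive solution of
\begin{equation}\label{eq:h}
c_1h=e^{-rh}.
\end{equation}
It satisfies $h(r)\sim(\log r)/r$, and differentiating \eqref{eq:h} gives
\[
|h'(r)|=\frac{h(r)^2}{1+rh(r)}\le\frac{h(r)}{r}=\aO\left(\frac{\log r}{r^2}\right).
\]
In view of \eqref{eq:moreira}, Theorem \ref{thm:main} therefore follows from the next statement.

\begin{theorem}\label{thm:bounds}
There is a constant $A$ such that, for all large real $r$,
\[
h(r+7)\le\dimH K_{3+e^{-r}}\le h(r-A).
\]
\end{theorem}

The difficulty lies in the upper bound. The proof in \cite{EGMR}, the only earlier one that we know, builds a renormalization algorithm for finite words. It then counts long continuations in a series of cases that depend on the renormalized alphabet. The error term is reached by counting words whose length is of order $r^2$.

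We look instead at the places where a word can be continued in two ways. If these places are far apart, they contribute little to the dimension. If two of them are close, the word ends with a long periodic run. Such a run can be left in at most two places per period, and leaving it always creates a palindrome. The run is then reflected across this palindrome, which forces many of the digits that follow. This lets us refine a cover one period at a time, and the final estimate is just $(1+x)e^{-x}\le1$.

Besides standard properties of continued fractions and Hausdorff dimension, we use the formula \eqref{eq:moreira}, which is also the starting point of \cite{EGMR}, and two textbook facts on balanced words (Lemma \ref{lem:textbook}). No result of \cite{EGMR} is assumed. We do not revisit the other two theorems of that paper, on the sets of factors and on the optimality of the error term.

Several of the ideas come from earlier work. The identity behind Lemma \ref{lem:basic} is classical, and is central in \cite{Bo} and \cite{EGMR}. The link between $\Sigma(3)$ and balanced words was stated in \cite{CF} and proved by Reutenauer \cite{Re}. Our Lemma \ref{lem:balanced} is a local form of it, close to \cite[Theorem 1.1]{EGMR}. The constraints at two positions are played against each other in \cite[Section 5]{AK} and \cite[Section 3]{EGMR}, and Lemma \ref{lem:runs} takes over the role of the bounds on consecutive exponents in \cite[Section 4]{EGMR}. The shortest unbalanced words are described in \cite{Fi}, and the palindromes that end our runs are analogues of the singular words of \cite{WW}. Finally, the scheme of refining covers and the Cantor set in the lower bound are taken from \cite{EGMR}. What we add is the derivation of all the structure needed from Lemma \ref{lem:mirror}, and the one-period estimate in Proposition \ref{prop:refine}.

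Section \ref{sec:prelim} fixes notation. Section \ref{sec:runs} treats palindromes and periodic runs. The two bounds of Theorem \ref{thm:bounds} are proved in Sections \ref{sec:upper} and \ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

From now on $r$ is large, $\varepsilon=e^{-r}$, $\Sigma=\Sigma(3+\varepsilon)$ and $K=K_{3+\varepsilon}$. All implied constants are absolute.

The entries of a sequence in $\Sigma$ are at most $3$, so an entry $3$ would give $\lambda_n>3+\frac14+\frac14$. Hence we only consider words in the \emph{digits} $1$ and $2$. We write $|w|$ for the number of digits of $w$, and $w^*$ for its transpose, that is, $w$ read backwards. The set $\Sigma$ is invariant under shifts and transposition. A finite word is \emph{admissible} if it occurs in a sequence of $\Sigma$.

The symbols $X,Y,Z$ denote right-infinite words, and $[X]=[0;X_1,X_2,\dots]$. Since $\frac13\le[X]\le\frac34$ for every $X$, we have
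\begin{equation}\label{eq:ranges}
\tfrac13\le[2X]\le\tfrac37,\qquad \tfrac47\le[1X]\le\tfrac34.
\end{equation}

\subsection{The weight of a word}

For a word $w$ of $n$ digits, let $f_w$ be the M\"obius map with $[wX]=f_w([X])$. Then
\[
f_w'(x)=(-1)^n(q_n+xq_{n-1})^{-2},
\]
where $q_i$ is the denominator of $[0;w_1,\dots,w_i]$, with $q_0=1$ and $q_{-1}=0$. Define the \emph{weight} of $w$ by
\[
\rho(w)=-\log|f_w'(1/\varphi)|=2\log(q_n+q_{n-1}/\varphi).
\]
Infinite words have weight $\infty$. We also put $\brho(w)=\min\{\rho(w),r\}$.

\begin{lemma}\label{lem:weight}
Let $v$ and $w$ be finite words.
\begin{enumerate}
\item[(a)] We have $c_1|v|\le\rho(wv)-\rho(w)\le2c_1|v|$, with equality on the left if all digits of $v$ are $1$.
\item[(b)] We have $\rho(wv)=\rho(w)+\rho(v)+\aO(1)$ and $\rho(w^*)=\rho(w)+\aO(1)$.
\item[(c)] If $X$ starts with $w1$ and $Y$ starts with $w2$, then
\[
\tfrac1{28}e^{-\rho(w)}\le(-1)^{|w|}([X]-[Y])\le4e^{-\rho(w)}.
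\]
\end{enumerate}
\end{lemma}

\begin{proof}
Appending a digit $c$ replaces $Q=q_n+q_{n-1}/\varphi$ by $\varphi Q+(c-1)q_n$, which lies between $\varphi Q$ and $\varphi^2Q$. This gives (a). On $[0,1]$ we have $\frac14q_n^{-2}\le|f_w'|\le q_n^{-2}$. Thus (b) follows from the chain rule and the invariance of $q_n$ under transposition, and (c) follows from \eqref{eq:ranges} and the mean value theorem.
\end{proof}

\subsection{Constraints for words}

We call $a=22$ and $b=11$ \emph{letters}. A direct computation gives $[2Z]+[11Z]=1$. Hence, at the first digit of the displayed $a$ in $X^*aZ$,
\begin{equation}\label{eq:lambda}
\lambda_n=2+[X]+[2Z]=3+[X]-[bZ].
\end{equation}

\begin{lemma}\label{lem:basic}
The words $121$ and $212$ are not admissible. Moreover,
\[
X^*aZ\in\Sigma\implies[X]\le[bZ]+\varepsilon,\qquad
X^*bZ\in\Sigma\implies[X]\ge[aZ]-\varepsilon.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ranges}, the middle digit of $121$ gives $\lambda_n\ge2+\frac87$. An occurrence of $212$ must therefore extend to $2212$, whose second digit gives $\lambda_n\ge2+\frac13+\frac7{10}$. Both values exceed $3+\varepsilon$.

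The first implication is \eqref{eq:lambda}. The second follows from \eqref{eq:ranges} if $X$ starts with $1$. If $X=2X'$, this digit $2$ gives $2+[X']+[11Z]\le3+\varepsilon$, that is, $[X']\le[2Z]+\varepsilon$. Now apply the decreasing contraction $x\mapsto1/(2+x)$.
\end{proof}

\subsection{Balanced words}

In this subsection, words and their factors are made of whole letters $a$ and $b$. A word is \emph{balanced} if the numbers of $b$'s in any two of its factors of equal length differ by at most one. A nonempty word is \emph{primitive} if it is not a power of a shorter word; its cyclic permutations are then distinct.

\begin{lemma}[{\cite[Propositions 2.1.2 and 2.1.3]{Lo}}]\label{lem:textbook}
Let $w$ be a word in $a$ and $b$.
\begin{enumerate}
\item[(a)] If $w$ is balanced, then for each $p$ at most $p+1$ words of $p$ letters occur in $w$ or in $w^*$.
\item[(b)] If $w$ is not balanced, then it contains both $aza$ and $bzb$ for some possibly empty palindrome $z$.
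\end{enumerate}
\end{lemma}

In \cite{Lo}, part (a) is stated for any balanced set of words that is closed under taking factors. The factors of $w$ and $w^*$ together form such a set, because transposition preserves the number of $b$'s.

\section{Palindromes and periodic runs}\label{sec:runs}

\subsection{Reflection across a palindrome}

The next lemma comes from applying Lemma \ref{lem:basic} at both ends of a palindrome.

\begin{lemma}\label{lem:mirror}
Let $\delta$ be a palindrome of $p\ge1$ letters, and let $\theta$ be obtained from $\delta$ by changing its first letter. Suppose that $X^*\delta Y\in\Sigma$. Let $u$ and $v$ be the longest common prefixes, possibly infinite, of $\theta^\infty$ with $X$ and with $Y$, respectively.
\begin{enumerate}
\item[(a)] We have $\brho(v)=\brho(u)+\aO(p)$.
\item[(b)] If $\delta$ starts with $a$ and $[Y]>[\theta^\infty]$, or if $\delta$ starts with $b$ and $[Y]<[\theta^\infty]$, then $|v|>r/3$.
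\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=1$ if $\delta$ starts with $a$, and $\eta=-1$ otherwise. Put
\[
x=\eta([\theta^\infty]-[X]),\qquad y=\eta([\theta^\infty]-[Y]).
\]
Lemma \ref{lem:basic}, applied to $X^*\delta Y$ and to its transpose $Y^*\delta X$, gives
\[
\eta([X]-[\theta Y])\le\varepsilon,\qquad\eta([Y]-[\theta X])\le\varepsilon.
\]
The map $f_\theta$ fixes $[\theta^\infty]$. Since $|\theta|=2p$, its derivative on $[0,1]$ is positive and lies between $e^{-\aO(p)}$ and $\frac14$. By the mean value theorem, there are $\kappa,\kappa'$ in this range such that
\begin{equation}\label{eq:pair}
\kappa y\le x+\varepsilon,\qquad\kappa'x\le y+\varepsilon.
\end{equation}
If $\mu=\min\{x,y\}$ is negative, then \eqref{eq:pair} gives $\mu/4\le\mu+\varepsilon$. So $x,y\ge-2\varepsilon$ in all cases. Using \eqref{eq:pair} again, we see that each of $|x|+\varepsilon$ and $|y|+\varepsilon$ is at most $e^{\aO(p)}$ times the other. By Lemma \ref{lem:weight}(c), their logarithms are $-\brho(u)+\aO(1)$ and $-\brho(v)+\aO(1)$. This proves (a).

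In (b) we have $y<0$, so $|y|\le2\varepsilon$. Hence $2|v|\ge\rho(v)\ge r-\aO(1)$.
\end{proof}

\subsection{Short words are balanced}

A \emph{change} in a word $w$ is an index $i$ at which the digits $w_i$ and $w_{i+1}$ differ.

\begin{lemma}\label{lem:balanced}
Let $w$ be an admissible word with $|w|\le r/3$.
\begin{enumerate}
\item[(a)] All changes in $w$ have the same parity.
\item[(b)] If $w$ is a word in $a$ and $b$, then it is balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, then $w$ contains $c'c^nc'$, where $\{c,c'\}=\{1,2\}$ and $n$ is odd. In a sequence of $\Sigma$ this factor is preceded by $c'$, since $cc'c$ is not admissible. Apply Lemma \ref{lem:mirror} with $\delta=c'c'$, $\theta=cc$ and $Y=c^nc'\ldots$. As $n$ is odd, Lemma \ref{lem:weight}(c) gives $[Y]>[\theta^\infty]$ if $c=1$, and $[Y]<[\theta^\infty]$ if $c=2$. Hence $n>r/3$, a contradiction.

If (b) fails, replace $w$ by a shortest unbalanced factor $\ell_1\ldots\ell_n$, where the $\ell_i$ are letters. By Lemma \ref{lem:textbook}(b) and minimality, after transposing if necessary, $w$ starts with $aza$ and ends with $bzb$ for a palindrome $z$. Let $p$ be the number of letters of $aza$, and let $N_i$ be the number of $b$'s in $\ell_i\ldots\ell_{i+p-1}$. All proper factors of $w$ are balanced, so
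\[
(N_1,\dots,N_{n-p+1})=(N,N+1,\dots,N+1,N+2).
\]
There is at least one middle term, since consecutive terms differ by at most one. Taking differences, we find that $\ell_{p+1}=b$, that $\ell_{i+p}=\ell_i$ for $1<i<n-p$, and that $\ell_{n-p}=a$. Therefore $w=(aza)vb$, where $va$ is a prefix of $(bza)^\infty$.

Apply Lemma \ref{lem:mirror} with $\delta=aza$, $\theta=bza$ and $Y=vb\ldots$. As $|v|$ is even, we have $[Y]>[\theta^\infty]$. Hence $|v|>r/3$, again a contradiction.
\end{proof}

\subsection{How a periodic run ends}\label{sec:exits}

Fix a primitive word $\pi$ of $p\le r/20$ letters. Let $\Pi=\ldots\pi\pi\pi\ldots\in\{1,2\}^\ZZ$, with any choice of origin, and write $\Pi(i,j]=\Pi_{i+1}\ldots\Pi_j$.

An integer $j$ is an \emph{exit} if $\Pi(j-4p,j]\,c$ is admissible, where $c$ is the digit different from $\Pi_{j+1}$. A \emph{run} of $\omega\in\Sigma$ is a maximal interval $(i,j]$ of integers on which $\omega$ agrees with $\Pi$, provided that $j-i\ge4p$. We allow $i=-\infty$ and $j=\infty$. The right end of a run, when finite, is an exit.

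For example, $\pi=abb$ can be left in two ways, each of which creates a palindrome:
\[
\ldots abb\,abb\,\underline{aba}\,bba\,bba\ldots,\qquad
\ldots bba\,bba\,\underline{bbb}\,abb\,abb\ldots
\]

\begin{lemma}\label{lem:runs}
There is an absolute constant $C>0$ with the following properties.
\begin{enumerate}
\item[(a)] Among any $2p$ consecutive integers there are at most two exits.
\item[(b)] Let $j$ be an exit and let $i<j$. There is a nonempty finite word $\gamma$ with $\rho(\gamma)\ge\brho(\Pi(i,j])-Cp$ such that $\omega_{j+1}\omega_{j+2}\ldots$ starts with $\gamma$ whenever $\omega\in\Sigma$ has a run $(i',j]$ with $i'\le i$.
\item[(c)] Suppose that $\omega,\omega'\in\Sigma$ have runs $(i,j]$ and $(i,j']$, respectively, with $i$ finite, and that they agree on $(i-2r,i]$. Then
\[
|\brho(\Pi(i,j])-\brho(\Pi(i,j'])|\le Cp.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: an exit creates a palindrome.} Let $j$ be an exit, and let $w=\Pi(j-4p,j]\,c\,\tilde c$ be admissible, with $c\ne\Pi_{j+1}$. We claim that $\tilde c=c$, that $\Pi(j,j+2]$ is the letter different from $cc$, and that the last $2p$ digits of $w$ form a palindrome $\delta$ of $p$ letters.

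For $p=1$ this holds because $121$ and $212$ are not admissible. Let $p\ge2$. Then $\Pi(j-4p,j]$ contains a change, and $|w|\le r/3$. By Lemma \ref{lem:balanced}(a), $w$ can change only at indices where a letter of $\Pi$ ends. A letter ends at $j$, since otherwise $c\ne\Pi_{j+1}=\Pi_j$ would give a forbidden change. So no letter ends at $j+1$, and $\tilde c=c$.

Thus $w$ is a word in $a$ and $b$, and it is balanced by Lemma \ref{lem:balanced}(b). It contains the $p$ cyclic permutations of $\pi$. Its suffix $\delta$ differs from one of them in exactly one letter, so $\delta$ and $\delta^*$ do not have the same number of $b$'s as $\pi$. Lemma \ref{lem:textbook}(a) leaves room for only one such word. Hence $\delta=\delta^*$.

\smallbreak
\noindent\textbf{Step 2: proof of (a).} We may assume that $p\ge2$. It suffices to show that two exits $j,j'$ with the same digit $c$ are congruent modulo $2p$. Suppose that they are not, and that $cc=a$; the other case is symmetric. Since $\pi$ is primitive, $\Pi(j-2p,j]\ne\Pi(j'-2p,j']$. After exchanging $j$ and $j'$ if necessary, these words end with $az$ and $bz$, respectively, for some $z$ of fewer than $p$ letters.

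The letter of $\Pi$ after $j'$ is $b$, so $bzb$ occurs in $\Pi$. Having at most $p+1$ letters, it occurs in $\Pi(j-4p,j]$. Then the balanced word $\Pi(j-4p,j]\,a$ contains both $aza$ and $bzb$, which is impossible.

\smallbreak
\noindent\textbf{Step 3: proof of (b) and (c).} Let $(i',j]$ be a run of $\omega$ with $j$ finite. By Step 1, $\omega=X^*\delta Y$, where $\delta$ occupies $(j-2p+2,j+2]$ and depends only on $\Pi$ and $j$. Take $\theta,u,v$ as in Lemma \ref{lem:mirror}. On this interval $\Pi$ reads as $\delta$ with its last letter changed, which is $\theta^*$. By maximality of the run, $\Pi(i',j]$ is therefore $u^*$ followed by $2p-2$ digits. Lemmas \ref{lem:weight} and \ref{lem:mirror}(a) give
\begin{equation}\label{eq:next}
\brho(v)=\brho(\Pi(i',j])+\aO(p).
\end{equation}
If $i'\le i$, then $\rho(v)\ge\brho(\Pi(i,j])-\aO(p)$. So (b) holds with $\gamma$ a suitable prefix of $cc\,\theta^\infty$.

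By Lemma \ref{lem:weight}(a), $\brho(v)$ depends only on $\theta$ and on the first $\lceil r/c_1\rceil$ digits of $Y$. Thus \eqref{eq:next} also shows that $\brho(\Pi(i',j])$ is determined up to $\aO(p)$ by $\Pi$, $j$ and the digits of $\omega$ in $(j,j+2r]$. Applying this to the transposes of $\omega$, $\omega'$ and $\Pi$, and using Lemma \ref{lem:weight}(b), we obtain (c).
\end{proof}

\section{The upper bound}\label{sec:upper}

We use two scales between $r/\log r$ and $r$, namely
\[
m=\lfloor r/(\log r)^{2/3}\rfloor,\qquad k=\lfloor r/(\log r)^{1/3}\rfloor.
\]
A word $\alpha$ \emph{branches} if both $\alpha1$ and $\alpha2$ are admissible.

\subsection{Close branchings force periodicity}

\begin{lemma}\label{lem:periodic}
Suppose that $\alpha$ and $\alpha\beta$ both branch, where $|\alpha|\ge r$ and $0<|\beta|<m$. Then $\alpha$ ends with a factor $u$ of $\pi^\infty$, where $\pi$ is a primitive word of $p$ letters and
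\begin{equation}\label{eq:scales}
p\le k+1,\qquad|u|\ge k,\qquad p/|u|=\aO\bigl((\log r)^{-1/3}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $n=\lfloor r/10\rfloor$, and let $w$ consist of the last $2n$ digits of $\alpha$. One of $w1$ and $w2$ has a change at index $2n$. By Lemma \ref{lem:balanced}, $w$ is a balanced word of $n$ letters.

\smallbreak
\noindent\textbf{Case 1:} There is no word $z$ of $k$ letters such that both $za$ and $zb$ occur in $w$.

We use the argument of Morse and Hedlund \cite{MH}. By Lemma \ref{lem:textbook}(a), two of the first $k+2$ factors of $k$ letters in $w$ coincide. Each such factor determines the next letter of $w$. Hence the last $n-k$ letters of $w$ have a period of at most $k+1$ letters, and we take them as $u$.

\smallbreak
\noindent\textbf{Case 2:} There is such a word $z$.

Let $\gamma$ be either $\beta$ or the empty word. Since $w$ contains a change and $w\gamma$ branches, Lemma \ref{lem:balanced}(a) shows that $\gamma$ is a word in $a$ and $b$, and that $w\gamma a$ and $w\gamma b$ are both admissible. By Lemma \ref{lem:balanced}(b), they are balanced.

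It follows that $w\gamma$ ends with $z$. Otherwise $w\gamma$ would end with $\ell y$ and $z$ with $\ell'y$, for some word $y$ and distinct letters $\ell,\ell'$. Then $w\gamma\ell$ would contain both $\ell y\ell$ and $\ell'y\ell'$.

Using both choices of $\gamma$, we see that $\alpha$ ends with $z$ and that $z\beta$ ends with $z$. So $z$ is a suffix of a power of $\beta$. We take $u=z$, and let $\pi$ be the primitive word of which $\beta$ is a power.
\end{proof}

\subsection{Refining a cover}

\begin{proposition}\label{prop:refine}
There is a constant $A$ such that the following holds for large $r$ and $s=h(r-A)$. For every admissible word $\alpha$ with $|\alpha|\ge4r$ there is a finite set $B$ of nonempty words such that each occurrence of $\alpha$ in a sequence of $\Sigma$ is followed by a word of $B$, and
\[
S:=\sum_{\beta\in B}e^{-s(\rho(\alpha\beta)-\rho(\alpha))}\le1.
\]
\end{proposition}

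\begin{proof}
For any fixed $A$ we have $s\sim(\log r)/r$. Hence $ms\to\infty$ and $ks=\ao(\log r)$.

If $\alpha$ does not branch, let $B$ consist of the only digit that can follow it. If $\alpha$ branches but no $\alpha\beta$ with $0<|\beta|<m$ does, let $B$ consist of the two continuations of $\alpha$ by $m$ digits. Then $S\le2e^{-c_1ms}\le1$.

Otherwise Lemma \ref{lem:periodic} provides $\pi$, $p$ and $u$. Place $\alpha$ so that its last digit has index $0$, and choose the origin of $\Pi$ so that $u=\Pi(-|u|,0]$. Enlarge $u$ to the longest suffix of $\alpha$ that agrees with $\Pi$. This preserves \eqref{eq:scales}. In particular $p\le r/20$ and $|u|\ge4p$, so Section \ref{sec:exits} applies.

Each $\omega\in\Sigma$ that contains $\alpha$ in this position has a run containing $(-|u|,0]$. Let $J$ be the set of right ends of these runs. Its finite elements are nonnegative exits, and $0\in J$ because $\alpha$ branches. For finite $j\in J$, put $\beta_j=\Pi(0,j]\,\gamma$, where $\gamma$ is given by Lemma \ref{lem:runs}(b) with $i=-|u|$. Then $\beta_j$ follows $\alpha$ whenever the run ends at $j$. By Lemma \ref{lem:weight}, there is an absolute constant $C'>0$ such that
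\begin{equation}\label{eq:gain}
\rho(\alpha\beta_j)-\rho(\alpha)\ge\brho(u)-C'p.
\end{equation}
We set $A=C+C'+2$, with $C$ as in Lemma \ref{lem:runs}.

\smallbreak
\noindent\textbf{Case 1:} $\rho(u)<r-Cp$.

Here $|u|<2r$. So all these runs have the form $(-|u|,j]$, and the interval $(-|u|-2r,-|u|]$ lies within $\alpha$. Lemma \ref{lem:runs}(c), with $j'=0$, gives
\[
\brho(u\,\Pi(0,j])\le\rho(u)+Cp<r\qquad\text{for all }j\in J.
\]
Thus $j\le Cp/c_1$ by Lemma \ref{lem:weight}(a), and $J$ has $\aO(1)$ elements by Lemma \ref{lem:runs}(a). Take $B=\{\beta_j\mid j\in J\}$. By \eqref{eq:scales}, the right side of \eqref{eq:gain} is at least $c_1|u|-C'p\ge k/2$. Hence $S=\aO(e^{-ks/2})$, which is less than $1$ for large $r$.

\smallbreak
\noindent\textbf{Case 2:} $\rho(u)\ge r-Cp$.

Let $B$ consist of the full period $\Pi(0,2p]$ and the words $\beta_j$ with $j\in J$ and $j<2p$. There are at most two of the latter, by Lemma \ref{lem:runs}(a). From \eqref{eq:h} we have $e^{-rs}=c_1se^{-As}$. Lemma \ref{lem:weight}(a) and \eqref{eq:gain} now give
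\[
S\le e^{-2c_1ps}+2e^{-(r-(A-2)p)s}
=e^{-2c_1ps}+2c_1s\,e^{A(p-1)s}e^{-2ps}.
\]
The inequality $A(p-1)s\le\log p$ holds at $p=1$. It holds at $p=k+1$ for large $r$, because $ks=\ao(\log r)$. By concavity of the logarithm, it holds for all $1\le p\le k+1$. Writing $x=2c_1ps$ and using $c_1<1$, we conclude that
\[
S\le(1+x)e^{-x}\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:bounds}]
Let $K(\alpha)$ be the set of points of $K$ whose continued fraction starts with $\alpha$. By Lemma \ref{lem:weight}(c), $\diam K(\alpha)\le4e^{-\rho(\alpha)}$. Cover $K$ by the sets $K(\alpha)$, where $\alpha$ ranges over the admissible words of $\lceil4r\rceil$ digits. Replace each $\alpha$ by the admissible words $\alpha\beta$ with $\beta\in B$, as in Proposition \ref{prop:refine}, and repeat. The diameters in the resulting covers tend to zero uniformly, while $\sum e^{-s\rho(\alpha)}$ never increases. So $K$ has finite $s$-dimensional Hausdorff measure, and $\dimH K\le s=h(r-A)$.
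\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:bounds}]
Let $n=\lceil(r+2)/c_1\rceil$. As in \cite{EGMR}, consider the right-infinite concatenations of the blocks $1$ and $221^n$. Extend any of them to the left by $1$'s. At a digit $1$ the resulting sequence has $\lambda_i<3$. Around each pair $22$ it reads $X^*aZ$, where $X$ and $Z$ both start with $1^n$. By \eqref{eq:lambda}, its transpose and Lemma \ref{lem:weight}, both digits of the pair have
\[
\lambda_i\le3+4e^{-c_1n}\le3+\varepsilon.
\]
Hence every such concatenation is the continued fraction of a point of $K$.

Put $s=h(r+7)$. Choose the blocks independently, taking $1$ with probability $e^{-c_1s}$ and $221^n$ with probability
\[
1-e^{-c_1s}\le c_1s=e^{-(r+7)s}.
\]
This defines a probability measure $\nu$ on $K$. By Lemma \ref{lem:weight}(a), appending $1$ increases the weight by $c_1$, and appending $221^n$ increases it by at most $(n+4)c_1\le r+7$. The two blocks start with different digits, so
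\[
\nu(K(w))\le e^{-s\rho(w)}
\]
for every finite concatenation $w$. The same bound follows for all words $w$, because the first digit of a block determines the rest of it. In particular, $\nu$ has no atoms.

Let $E\subseteq K$ have at least two points, and let $w$ be the longest common prefix of their continued fractions. Lemma \ref{lem:weight}(c) gives $\diam E\ge e^{-\rho(w)}/28$. Thus $E$ lies in a set of measure at most $(28\diam E)^s$. It follows that $\sum_i(\diam E_i)^s\ge28^{-s}$ for every countable cover $(E_i)$ of $K$, and so $\dimH K\ge s$.
\end{proof}

This proves Theorem \ref{thm:bounds}, and with it Theorem \ref{thm:main}.

\end{document}
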